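# The kinetic energy density to second order with quantum oscillations: Curvature and shell corrections to the Airy gas expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the kinetic energy density (KED) of non-interacting fermions to second order in the slowly varying limit, with quantum oscillations included. The result holds at any classically allowed point of an arbitrary smooth potential in three dimensions. It adds two terms to the gradient expansion that Lindmaa, Mattsson, and Armiento obtained from the Airy gas. One is proportional to the Laplacian of the potential. The other is a shell term, which vanishes unless a finite fraction of the classical orbits refocuses at the point, and for which we prove optimal bounds. We evaluate the corrections for (i) flat surfaces, (ii) the isotropic oscillator, (iii) the hydrogen-like model, (iv) the Mathieu gas, and (v) the Hermite gas. We also prove that no smooth semi-local functional, of any finite order in density derivatives, is correct to second order for all potentials. We construct one that is correct for all planar systems, and a non-local one that is correct wherever orbits do not refocus.

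## I. Introduction

How the kinetic energy of independent fermions depends on their density is one of the oldest questions of density functional theory. Its local version concerns the kinetic energy density (KED). This quantity enters orbital-free methods and many exchange-correlation functionals [1].

The standard answer for slowly varying systems is Thomas-Fermi (TF) theory together with the extended TF (ETF) gradient expansion (GE) [2]. That expansion misses the quantum oscillations produced by classical turning points [3]. Lindmaa, Mattsson, and Armiento [4] derived a different expansion, the AG-GE, from the Airy gas (AG) [5], whose potential is linear. Their numerical tests found it accurate for jellium surfaces, the isotropic oscillator, and a hydrogen-like model. In the Mathieu and Hermite gases it had a systematic offset, which they tentatively ascribed to an anisotropic level spacing. They also asked whether one semi-local expression could cover both the ETF and the AG limits.

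Here we derive the second-order KED for a general potential, with a controlled remainder. The result gives a criterion for the validity of the AG-GE and explains the observed offsets. It shows that the AG-GE also has a second-order error in the isotropic oscillator and the hydrogen-like model. Finally, it settles the question about semi-local expressions for all functionals that possess a gradient expansion.

Section II reviews earlier work and defines the limit. Section III derives the general expansion, and Sec. IV applies it to model systems. Section V treats density functionals, and Sec. VI concludes. The technical steps are proved in the appendices. All results are analytical.

## II. Background

We use Hartree atomic units. For occupied spin orbitals $\psi_i$ with density $n$, the positive KED and its refinement factor $F$ are

$$
\tau=\frac12\sum_i|\nabla_{\boldsymbol r}\psi_i|^2=F\,\tau^{\rm TF}(n),\qquad \tau^{\rm TF}(n)=\frac{3}{10}k_n^2\,n, \tag{1}
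$$

where $k_n=(3\pi^2n)^{1/3}$. In terms of

$$
s=\frac{|\nabla_{\boldsymbol r}n|}{2k_nn},\qquad q=\frac{\nabla_{\boldsymbol r}^2n}{4k_n^2n}, \tag{2}
$$

the ETF GE and the AG-GE are

$$
F^{\rm ETF}=1+\frac5{27}s^2+\frac{20}{9}q,\qquad F^{\rm AG}=1-\frac5{27}s^2+\frac{10}{3}q. \tag{3}
$$

Besides Ref. [4], the closest earlier work is that of Brack and collaborators. For $M$ filled oscillator shells, Brack and Murthy [6] showed that $\tau-\frac14\nabla_{\boldsymbol r}^2n$ equals $\tau^{\rm TF}(n)$ up to a relative error $O(M^{-2})$. Closed-orbit arguments extend this relation to general potentials, to first order in the oscillations and without an error estimate [7,8]. The idea that $\tau^{\rm TF}$ absorbs the oscillations when evaluated on the exact density comes from those works. Our subject is the second-order remainder.

The AG has been solved in reduced dimensions [9], and a modified local GE has been fitted to large atoms [10]. Uniform semiclassical approximations exist in one dimension [11]. Csirik [12] recently proved the GE of the integrated kinetic energy through fourth order, for weak periodic perturbations of a uniform density, where there are no turning points.

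### A. The slowly varying limit

We take $v_{\rm s}(\boldsymbol r)=V(h\boldsymbol r)$ with $h\to0$. From now on $\nabla$ and $\partial$ refer to $x=h\boldsymbol r$, so that

$$
H=-\frac{h^2}{2}\nabla^2+V(x). \tag{4}
$$

We assume that $V$ is smooth on an open set $\Omega\subset\mathbb R^3$, and that $H$ is self-adjoint and given by Eq. (4) on $C_c^\infty(\Omega)$. Outside $\Omega$ there may be nuclei, walls, or other structure, which may depend on $h$.

The chemical potential $\mu=\mu(h)$ tends to a limit $\mu_0$. States below $\mu$ are doubly occupied. States exactly at $\mu$ share a filling fraction $f\in[0,1]$. We study a fixed point $x_0\in\Omega$ with $V(x_0)<\mu_0$.

With $k=\sqrt{2(\mu-V)}$, the TF pressure, density, and density of states are

$$
P_0=\frac{k^5}{15\pi^2},\qquad n_0=\frac{k^3}{3\pi^2},\qquad g=\frac{k}{\pi^2}. \tag{5}
$$

The scaled derivatives of $n_0$ are

$$
s_0^2=\frac{9h^2|\nabla V|^2}{4k^6},\qquad q_0=\frac{s_0^2}{3}-\frac{3h^2\nabla^2V}{4k^4}. \tag{6}
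$$

Consider the classical orbits that leave $x_0$ with energy $\mu_0$. Call an initial direction *exceptional up to time $t$* if, during $(0,t]$, its orbit returns to $x_0$ or fails to stay in a compact subset of $\Omega$. The *refocusing time* $T>0$ is the supremum of the times for which these directions have zero solid angle. We set

$$
\omega_*=2\pi/T. \tag{7}
$$

A point with $T=\infty$ is called *non-focal*, as in spectral geometry [13,14]. Isolated closed orbits and one-parameter families of them do not affect $T$.

In a planar system, where the potential depends only on $z$, a returning orbit must have zero transverse momentum. We set $T=\infty$ for all planar systems. Appendix A justifies this also in the presence of walls.

### B. The local spectral measure

Let $\Pi(I;x,y)$ be the kernel of the spectral projector of $H$ on the energy set $I$. For multi-indices $\alpha,\beta$ define

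$$
\nu^{\alpha\beta}(I)=2h^3(h\partial_x)^\alpha(h\partial_y)^\beta\,\Pi(I;x,y)\big|_{y=x},\qquad \nu=\nu^{00}.
$$

The exact density and local pressure are

$$
n=\nu\big((-\infty,\mu)\big)+f\,\nu(\{\mu\}),\qquad P(\mu)=\int(\mu-E)_+\,d\nu(E). \tag{8}
$$

We say that a function has *band $t$* if its Fourier transform is supported in $[-t,t]$. There are a time $t_0<T$, a ball $B$ around $x_0$, and an interval $J$ around $\mu_0$ with the following properties.

**(P1)** The total variation of $\nu^{\alpha\beta}$ on $[E,E+h]$ is $O(h)$, uniformly for $x\in B$ and $E\in J$. At other energies it is polynomially bounded in $|E|$ and $1/h$. It decays faster than any power as $E\to-\infty$.

**(P2)** Fix a real, even Schwartz function $\rho$ of band $t_0$ with $\hat\rho=1$ near zero, and let $\rho_h(E)=\rho(E/h)/h$. Then, on $B\times J$,

$$
\rho_h*P=P_0+h^2P_2+O(h^3),\qquad P_2=-\frac{k\nabla^2V}{12\pi^2}+\frac{|\nabla V|^2}{24\pi^2k}. \tag{9}
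$$

This expansion may be differentiated in $x$ and $\mu$.

**(P3)** At $x_0$, every Schwartz function $G$ of band less than $T$ satisfies

$$
\frac1{hg}\int G\!\left(\frac{E-\mu}{h}\right)d\nu^{\alpha\beta}(E)\longrightarrow c_{\alpha\beta}\int G(t)\,dt. \tag{10}
$$

Here $c_{\alpha\beta}$ is the average of $(i\xi)^\alpha(-i\xi)^\beta$ over the local Fermi sphere.

These properties follow from standard semiclassical tools and are derived in Appendix A.

## III. The KED in a general potential

### A. Separation of the oscillations

The Schrödinger equation and Eq. (8) give the exact identity

$$
\tau=(\mu-V)n-P+\frac{h^2}{4}\nabla^2n. \tag{11}
$$

The last term equals $\frac{10}{3}q\,\tau^{\rm TF}(n)$. Moreover, $(\mu-V)n-\tau^{\rm TF}(n)$ is stationary at $n=n_0$:

$$
(\mu-V)n-\tau^{\rm TF}(n)=P_0-\frac{(n-n_0)^2}{2g}+O(|n-n_0|^3). \tag{12}
$$

We therefore need $P$ to second order, but $n$ only to first order.

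To undo the smoothing in Eq. (9), we introduce

$$
m_h(I)=\frac{\nu(\mu+hI)}{hg},\qquad \kappa=t_+-\rho*t_+=\frac{|t|-\rho*|t|}{2},\qquad W_h=\kappa*m_h. \tag{13}
$$

The function $\kappa$ is even and Lipschitz, with $\kappa''=\delta-\rho$. Since $\hat\rho=1$ near zero, both $\kappa$ and $\kappa'$ decay rapidly and have zero integral. By construction,

$$
(P-\rho_h*P)(\mu+ht)=h^2g\,W_h(t).
$$

We evaluate this identity and its one-sided derivatives at $t=0$. Property (P2) gives

$$
P=P_0+h^2P_2+h^2g\,W_h(0)+O(h^3),\qquad n=n_0+hg\,\sigma_h+O(h^2), \tag{14}
$$

where $\sigma_h=fW_h'(0^+)+(1-f)W_h'(0^-)$. By (P1), $W_h(0)$ and $\sigma_h$ are bounded uniformly for $x\in B$ and $\mu$ near $\mu_0$.

We insert Eqs. (12) and (14) into Eq. (11) and divide by $\tau^{\rm TF}(n)=k^5/(10\pi^2)+O(h)$. The result is

$$
\boxed{F=1-\frac5{27}s_0^2+\frac{10}{3}q+\frac{5h^2}{6k^4}\left(\nabla^2V+S_h\right)} \tag{15}
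$$

with the *shell term*

$$
S_h=-12\left[W_h(0)+\tfrac12\sigma_h^2\right]+O(h). \tag{16}
$$

### B. Bounds on the shell term

By (P1), every sequence $h\to0$ has a subsequence along which $\sigma_h\to\sigma$ and $m_h$ converges weakly on bounded sets to a measure $m$. By (P3), the limit is *admissible*. This means that it is positive, has uniformly bounded mass on unit intervals, and obeys

$$
\int G\,dm=\int G\,dt \tag{17}
$$

for Schwartz functions $G$ of band less than $T$. Along the subsequence, $W_h\to W=\kappa*m$ locally uniformly.

Every admissible measure satisfies

$$
-\frac{\omega_*^2}{12}\le W(t)\le\frac{\omega_*^2}{24}. \tag{18}
$$

This is an inequality of Bohr-Hörmander type [15], and Appendix B gives a proof.

It remains to control $\sigma^2$. Positivity of $m_h$ and (P2) imply $W_h''=m_h-\rho*m_h\ge-1-o(1)$ on bounded intervals. Since $\sigma_h$ lies between the one-sided derivatives of $W_h$ at zero, we obtain

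$$
W(t)\ge W(0)+\sigma t-\tfrac12t^2.
$$

The choice $t=\sigma$ gives

$$
W(0)\le W(0)+\tfrac12\sigma^2\le W(\sigma).
$$

Thus the limit of the bracket in Eq. (16) obeys the same bounds as $W$. The sequence was arbitrary, so

$$
\boxed{-\tfrac12\omega_*^2\le\liminf_{h\to0}S_h\le\limsup_{h\to0}S_h\le\omega_*^2.} \tag{19}
$$

Equations (15) and (19) are our main result. They hold at every classically allowed point of $\Omega$, whether the classical motion is integrable, chaotic, or unbounded.

### C. Non-focal points

Let $T=\infty$, and define $m_h^{\alpha\beta}$ from $\nu^{\alpha\beta}$ as in Eq. (13). Property (P3) now holds for every band, so $m_h^{\alpha\beta}\to c_{\alpha\beta}\,dt$.

The positive measures $m_h^{\alpha\alpha}$ have limits without atoms. By the Cauchy-Schwarz inequality, the total variation of $m_h^{\alpha\beta}$ cannot concentrate at zero either. We may therefore test against both $\kappa$ and the discontinuous function $\kappa'$. Both integrate to zero, so Leibniz's rule and (P2) give, for every $\alpha$,

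$$
(h\partial)^\alpha(P-P_0-h^2P_2)=o(h^2),\qquad (h\partial)^\alpha(n-n_0)=o(h). \tag{20}
$$

In particular, $S_h\to0$ and $s^2=s_0^2+o(h^2)$. In the original coordinates, Eq. (15) becomes

$$
\boxed{F=1-\frac5{27}s^2+\frac{10}{3}q+\frac56\,\frac{\nabla_{\boldsymbol r}^2v_{\rm s}}{k^4}+o(h^2).} \tag{21}
$$

Here $s$ and $q$ belong to the exact oscillating density. Hence, *at a non-focal point, the AG-GE is correct to second order if and only if the Laplacian of the potential vanishes there.*

### D. Degenerate shells

Now let $T<\infty$ and let $\mu$ be an eigenvalue. Suppose that, on bounded intervals, the spectrum of $(H-\mu)/h$ consists of the points $j\omega_*+o(1)$, one for each integer $j$.

Every limit of $m_h^{\alpha\beta}$ is then supported on $\omega_*\mathbb Z$. We test it against $\sin^2(\pi t/\omega_*)/[\pi(t/\omega_*-j)]^2$, which is allowed by the first paragraph of Appendix B. This fixes each weight:

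$$
m_h^{\alpha\beta}\longrightarrow c_{\alpha\beta}\,\omega_*\sum_j\delta_{j\omega_*}.
$$

Consequently $W$ is periodic with zero mean and $W''=m-1$, so

$$
W(t)=\frac{\omega_*^2}{24}-\frac12\left(t-\frac{\omega_*}{2}\right)^2,\qquad 0\le t\le\omega_*. \tag{22}
$$

The only rescaled level near zero is zero itself, so the one-sided derivatives of $W_h$ there converge too. Hence $W_h(0)\to-\omega_*^2/12$ and $\sigma_h=\omega_*(f-\frac12)+o(1)$.

For $|\alpha|=1$ we have $c_{\alpha0}=c_{0\alpha}=0$. Therefore $h\nabla(n-n_0)=o(h)$, and again $s^2=s_0^2+o(h^2)$. We obtain

$$
F=F^{\rm AG}+\frac{5h^2}{6k^4}\left\{\nabla^2V+\omega_*^2\left[6f(1-f)-\tfrac12\right]\right\}+o(h^2). \tag{23}
$$

Closed shells attain the lower bound in Eq. (19), and half-filled shells attain the upper bound. The oscillator and the hydrogen-like model below satisfy the assumptions made here, so both constants are optimal.

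## IV. Results for model systems

We now evaluate the offset $\Delta=F-F^{\rm AG}$ for the models considered in Ref. [4].

### A. The Airy gas and flat surfaces

The AG is planar and has $\nabla^2V=0$. Equation (21) gives $\Delta=o(h^2)$, which recovers the result of Ref. [4].

The same holds for any planar surface profile whose potential is constant in the interior. Here $h$ is the inverse distance to the surface, and the profile lies outside $\Omega$. Thus $\Delta=o(z^{-2})$. This covers the barrier models of jellium. It does not cover the self-consistent potential, which has its own Friedel tail.

### B. The isotropic harmonic oscillator

For $v_{\rm s}=\omega^2r^2/2$ we take $h=\omega$ and $V=|x|^2/2$. The orbits are $x_0\cos t+\xi\sin t$. If $x_0\ne0$, only radial orbits return before $t=2\pi$, so $\omega_*=1$. The level spacing is $h$, and Eq. (23) applies. For closed shells,

$$
\Delta=\frac{5\omega^2}{6k^4}\left(3-\frac12\right)+o(\omega^2)=\frac{25\,\omega^2}{12\,k^4}+o(\omega^2). \tag{24}
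$$

The agreement observed numerically in Ref. [4] is therefore not asymptotically exact.

### C. The hydrogen-like model

Let $N$ shells of $v_{\rm s}=-Z/r$ be filled. By scaling we may take $V=-1/|x|$, $h=1/N$, and $\mu=-1/2$, with $|x|=Zr/N^2$. The allowed region is $0<|x|<2$.

Only radial orbits reach the nucleus. All others are ellipses of period $2\pi$, so $\omega_*=1$. The levels near $\mu$ are $-N^2/[2(N+j)^2]=\mu+jh+O(h^2)$. Equation (23), with $k^2=2/|x|-1$, gives

$$
\Delta=-\frac{5}{12N^2}\left(\frac{|x|}{2-|x|}\right)^2+o(N^{-2}). \tag{25}
$$

The curvature term vanishes here. The offset is a pure shell effect, with the opposite sign to that of the oscillator.

### D. The Mathieu gas

Let $v_{\rm s}=\lambda(1-\cos pz)$, with $\bar\lambda=\lambda/\mu$ fixed and $\bar p=p/(2\sqrt{2\mu})\to0$. At every allowed point, Eq. (21) gives

$$
\Delta=\frac53\,\frac{\bar\lambda\bar p^2\cos pz}{[1-\bar\lambda(1-\cos pz)]^2}+o(\bar p^2). \tag{26}
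$$

This holds with or without forbidden regions, including the borderline case $\bar\lambda=1/2$.

Reference [4] studied $(\bar\lambda,\bar p)=(0.1,0.02)$, $(0.5,0.015)$, and $(0.9,0.02)$. At $z=0$ the leading term of Eq. (26) equals $6.7\times10^{-5}$, $1.9\times10^{-4}$, and $6.0\times10^{-4}$, respectively. The sign and the ordering agree with the offsets reported there.

### E. The Hermite gas

For $v_{\rm s}=\omega^2z^2/2$ and $w=\omega/\mu\to0$,

$$
\Delta=\frac{5w^2}{24(1-v_{\rm s}/\mu)^2}+o(w^2). \tag{27}
$$

This can be checked independently at $z=0$, where $s=0$. Only the even oscillator states contribute to $n$ and $P$, with weights $\sqrt{\omega/\pi}\binom{2j}{j}4^{-j}$. For $\mu=\omega(2N+\frac12)$, the generating function $\sum_j\binom{2j}{j}4^{-j}y^j=(1-y)^{-1/2}$ gives

$$
P=\frac25\mu n,\qquad \frac n{n_0}=\frac{\Gamma(N+\frac32)}{\Gamma(N)\,(N+\frac14)^{3/2}}=1-\frac5{16}w^2+O(w^4).
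$$

Equation (11) then yields $\Delta=(n_0/n)^{2/3}-1=5w^2/24+O(w^4)$, in agreement with Eq. (27).

## V. Discussion

The coefficient $10/3$ is universal because it follows from the exact identity (11). This explains why the AG-GE reproduces the amplitude of the oscillations even where it has an offset. The offsets in the Mathieu and Hermite gases come from the local curvature of the potential, which a linear model cannot detect. Anisotropy is not their cause, as the same term appears in Eq. (24).

### A. Functionals of the density alone

At a non-focal point, Eq. (6) lets us rewrite Eq. (21) as

$$
F=1+\frac5{27}s^2+\frac{20}{9}q_0+\frac{10}{3}(q-q_0)+o(h^2). \tag{28}
$$

The smooth part of the Laplacian thus carries the ETF coefficient, and the oscillating part carries the AG coefficient. The ETF GE follows when $q-q_0=o(h^2)$. The AG-GE follows when $q_0=s_0^2/3$, which accounts for the reversed sign of its gradient term.

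To obtain a density functional, we must extract $q_0$ from $n$. Let $\bar n$ be the convolution of $n$ with a smooth, compactly supported, normalized kernel of width $\ell$ in $x$, where $h^{1/2}\ll\ell\ll1$. By Eq. (14), $n-n_0=O(h)$ uniformly on $B$. Its contribution to $\nabla^2\bar n$ is therefore $O(h/\ell^2)=o(1)$. Hence the scaled Laplacian $\bar q$ of $\bar n$ equals $q_0+o(h^2)$, and

$$
F=F^{\rm ETF}+\frac{10}{9}(q-\bar q)+o(h^2) \tag{29}
$$

at every non-focal point.

In planar systems no averaging is needed. Define $u=\nabla_{\boldsymbol r}^4n/(16k_n^4n)$. Appendix C shows that $q+u=q_0+o(h^2)$, so

$$
F=1+\frac5{27}s^2+\frac{20}{9}q-\frac{10}{9}u+o(h^2). \tag{30}
$$

This one semi-local expression covers the AG, barrier surfaces, the Hermite gas, and every regime of the Mathieu gas. Although $u$ is formally of fourth order, it is as large as $q$ for oscillations of wave number $2k$.

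### B. Absence of a general semi-local functional

Reference [4] gave numerical evidence against a universal function of $s$ and $q$. In view of Eq. (30), one might hope that higher derivatives remove the obstacle. We now prove that they do not in three dimensions.

A semi-local refinement factor of order $d\ge2$ is a function $\Phi$ of the variables

$$
j_\alpha=\frac{(h\partial)^\alpha n}{k_n^{|\alpha|}n},\qquad 1\le|\alpha|\le d.
$$

We assume that $\Phi$ is twice differentiable at $j=0$, so that it has a second-order GE. Consider the Hermite gas in a transverse field,

$$
V(x)=\mathcal F\,e\cdot x+\tfrac12(e'\cdot x)^2,\qquad 0\le\mathcal F<1/\pi, \tag{31}
$$

where $e$ and $e'$ are orthogonal unit vectors. Motion in the third direction is free, so the origin is non-focal. Suppose that $F=\Phi(j)+o(h^2)$ at the origin for all these potentials and all $\mu(h)\to\frac12$.

By Eq. (20), $j_\alpha=o(h)$ for $|\alpha|\ge2$. The first-order variables form the vector $-3h\mathcal Fe+o(h)$. Since $F=1+o(h)$, we must have $\Phi(0)=1$, and $\Phi$ has no term linear in the gradient. Taylor's theorem gives

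$$
\Phi=1+\sum_{|\alpha|\ge2}b_\alpha j_\alpha+h^2\mathcal B(\mathcal Fe)+o(h^2)
$$

for constants $b_\alpha$ and a quadratic form $\mathcal B$. Define a polynomial $Q$ by

$$
Q(\partial)=\sum_\alpha Q_\alpha\partial^\alpha=\sum_{|\alpha|\ge2}b_\alpha\partial^\alpha-\frac56\nabla^2.
$$

Comparison with Eq. (21) shows that

$$
h^{-2}\sum_\alpha Q_\alpha j_\alpha\longrightarrow\frac56-\frac5{12}\mathcal F^2-\mathcal B(\mathcal Fe). \tag{32}
$$

For $\mathcal F=0$ the limit is $5/6$, so $Q$ is not the zero polynomial.

For $\mathcal F>0$, some orbits return after one oscillator period with their momentum along $e$ reversed. They produce a density oscillation with wave vector $2\pi\mathcal Fe$. Appendix D proves that Eq. (32) can hold only if

$$
Q(-2\pi i\mathcal Fe)=0. \tag{33}
$$

As $\mathcal F$ and $e$ vary, this gives $Q(-iK)=0$ for all real vectors with $0<|K|<2$. Hence $Q$ vanishes identically, a contradiction.

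We conclude that *no semi-local functional of finite order with a second-order GE reproduces the KED to second order for all slowly varying potentials.* This remains true when only non-focal points of quadratic potentials are considered.

## VI. Summary and Conclusions

We have extended the second-order KED with quantum oscillations from the linear potential to arbitrary smooth potentials. The general result, Eq. (15), contains a curvature term and a shell term, and the latter obeys the optimal bounds (19). The result accounts for the offsets in the Mathieu and Hermite gases and reveals offsets in the two closed-shell models.

The expansion can be written in terms of the density alone: non-locally at all non-focal points, and semi-locally in planar geometry. No smooth semi-local form exists in general.

Our statements concern fixed points inside the allowed region, and we give no rate for the $o(h^2)$ remainders. They do not cover the turning-point layer, the immediate vicinity of a nucleus, or potentials that oscillate on the scale of the Fermi wavelength near the point considered.

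## Appendix A: Properties of the local spectral measure

We use the short-time WKB construction, stationary phase, and the propagation of semiclassical wave front sets along classical orbits for bounded times [16]. The separation of returning directions follows Refs. [13,14].

Choose $\chi\in C_c^\infty(\Omega)$ equal to one near $\bar B$, and define the wave packets

$$
\Psi[a](y)=\frac{\chi(y)}{(2\pi h)^3}\int a(\xi)\,e^{i\xi\cdot(y-x)/h}\,d^3\xi.
$$

Then $\Psi[1]=\delta_x$, and

$$
\nu^{\alpha\beta}(I)=2h^3\big\langle\Psi[(-i\xi)^\alpha],\,\Pi(I)\,\Psi[(-i\xi)^\beta]\big\rangle.
$$

Interior elliptic regularity gives the polynomial bound in (P1). Below, $J$ is shrunk when needed.

### 1. Large momenta and low energies

Fix $E_1>\sup J$. Choose $a_0\in C_c^\infty$ equal to one on a ball so large that $\xi^2/2+V\ge E_1+1$ outside it, for positions in the support of $\chi$. On the amplitude of $e^{i\xi\cdot y/h}$, the operator $H-E$ acts as

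$$
\left(\tfrac12\xi^2+V-E\right)-ih\,\xi\cdot\nabla-\tfrac12h^2\nabla^2.
$$

Let $a=\xi^\alpha(1-a_0)$ and $E\le E_1$. On the support of $a$, the first term is comparable to $1+\xi^2+|E|$. A truncated Neumann series therefore inverts the operator, gaining a factor $h(1+\xi^2+|E|)^{-1/2}$ at each step.

Write $\langle E\rangle=1+|E|$. Repeating the inversion $N$ times, with $N$ large, gives

$$
\Psi[a]=(H-E)^Nv+r,\qquad \|v\|\le Ch^{-N_0}\langle E\rangle^{N_0-N},\qquad \|r\|\le C(h/\langle E\rangle)^N.
$$

Here $v$ and $r$ are supported in the support of $\chi$, and $N_0$ depends only on $\alpha$. Since $\|(H-E)^N\Pi([E-h,E])\|\le h^N$, it follows that

$$
\|\Pi([E-h,E])\Psi[a]\|=O\big((h/\langle E\rangle)^\infty\big).
$$

The same argument applies to $a=\xi^\alpha a_0$ when $E<\min_{\operatorname{supp}\chi}V-1$. This proves the decay claimed in (P1). It also lets us insert the cutoff $a_0$ into all amplitudes, with errors $O(h^\infty)$ below $E_1$. Energies above $E_1$ contribute $O(h^\infty)$ to Eqs. (9) and (10), by the polynomial bound.

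### 2. Short times

For smooth $a,a'$ supported in the support of $a_0$, and $|t|\le t_0$, the WKB construction gives

$$
2h^3\langle\Psi[a],e^{-itH/h}\Psi[a']\rangle=\frac{2}{(2\pi)^3}\int e^{-it\Theta/h}A\,d^3\xi+O(h^\infty). \tag{A1}
$$

Here $\Theta=\xi^2/2+V(x)+O(t)$. The amplitude $A(t,x,\xi;h)$ is compactly supported in $\xi$ and has a smooth expansion in $h$, with leading value $\bar aa'$ at $t=0$. The WKB solution stays in a compact subset of $\Omega$. Duhamel's formula therefore justifies Eq. (A1) regardless of the form of $H$ elsewhere.

Let $G$ be a Schwartz function of band $t_0$, and express $G((H-E)/h)$ by Fourier inversion. For $E\in J$ and small $t_0$, the phase $t(E-\Theta)$ has exactly one critical point in $(t,|\xi|)$. It lies at $t=0$, $|\xi|=\sqrt{2(E-V)}$, and is nondegenerate. Stationary phase gives a complete expansion in $h$, smooth in $x$ and $E$, beginning with

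$$
2h^3\left\langle\Psi[a],G\!\left(\frac{H-E}{h}\right)\Psi[a']\right\rangle=hg\,\langle\bar aa'\rangle_{\rm F}\int G\,dt+O(h^2). \tag{A2}
$$

Both $g$ and the Fermi-sphere average $\langle\cdot\rangle_{\rm F}$ are taken at energy $E$. Choosing $G\ge0$ with $G\ge1$ on $[0,1]$ gives

$$
2h^3\|\Pi([E,E+h])\Psi[a]\|^2\le Ch\,\langle|a|^2\rangle_{\rm F}+O(h^2), \tag{A3}
$$

with $C$ independent of $a$. The Cauchy-Schwarz inequality completes the proof of (P1).

For (P2), write $\rho_h*P=\int(\mu-E)_+\,(\rho_h*\nu)(E)\,dE$. Split $(\mu-E)_+$ smoothly into a piece supported in $J$ and a piece that vanishes near $\mu$. The first piece has a complete expansion by Eq. (A2).

The second piece is smooth, so convolution with $\rho_h$ changes it only by $O(h^\infty)$. It may be cut off at very negative energies. Fourier inversion and Eq. (A1), with $t$ rescaled by $h$, then give its expansion as well.

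The coefficients are thus obtained by pairing $(\mu-E)_+$ with distributions in $E$ that are smooth on $J$. By Eq. (A1), these distributions depend only on $V$ near $B$. They are identified by the Wigner-Kirkwood expansion [2,12], which states that, for $\varphi\in C_c^\infty$,

$$
\int\varphi\,d\nu=\frac2{(2\pi)^3}\int\left[\varphi-\frac{h^2}{12}\nabla^2V\,\varphi''-\frac{h^2}{24}|\nabla V|^2\varphi'''\right]d^3\xi+O(h^4).
$$

Here $\varphi$ and its derivatives are evaluated at $\xi^2/2+V$. Hence $P_2=-g\nabla^2V/12+(\partial_\mu g)|\nabla V|^2/24$, which is Eq. (9).

### 3. Times up to $T$

Let $G$ have band $T'<T$. Write $G=G_1+G_2$, where $G_1$ has band $t_0$ and $\hat G_2$ is supported in $t_0/2\le|t|\le T'$. By Eq. (A2), $G_1$ supplies the limit in Eq. (10). We must show that $G_2$ contributes $o(h)$.

The directions that are exceptional up to time $T'$, forward or backward, form a closed set of measure zero. Given $\varepsilon>0$, choose a smooth cutoff $0\le\eta(\xi)\le1$ supported on non-exceptional momenta, with $\langle(1-\eta)^2\rangle_{\rm F}\le\varepsilon^2$. Split $a'=\eta a'+(1-\eta)a'$.

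The orbits from the support of $\eta a'$ stay in a compact subset of $\Omega$. We evolve $\Psi[\eta a']$ with a potential in $C_c^\infty(\mathbb R^3)$ that agrees with $V$ near this subset. Its wave front set follows these orbits. After a spatial cutoff, Duhamel's formula shows that the result equals the true evolution up to $O(h^\infty)$. The orbits avoid $x_0$, so the overlap with $\Psi[a]$ is $O(h^\infty)$ on the support of $\hat G_2$.

For $(1-\eta)a'$, we use Eq. (A3) and the Cauchy-Schwarz inequality on successive energy windows of width $h$. The rapid decay of $G_2$ bounds their sum by $C\varepsilon h+o(h)$. Letting $\varepsilon\to0$ proves (P3).

In a planar system, $H=H_\perp+H_z$, and we choose $\eta$ to vanish near $\xi_\perp=0$. Free transverse motion removes the packet, up to $O(h^\infty)$, from a thin cylinder through $x_0$ parallel to the $z$ axis. The evolution under $H_z$ commutes with the projection onto this cylinder. Thus (P3) holds for every band.

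## Appendix B: The extremal inequality

We first extend Eq. (17) to functions $G=O(t^{-2})$ of band $T$. Let $\varphi$ be a Schwartz function of band $T/2$ with $\varphi(0)=1$. Apply Eq. (17) to $G((1-\varepsilon)t)\varphi(\varepsilon t)$, and let $\varepsilon\to0$ by dominated convergence. The same argument applies to the limits of $m_h^{\alpha\beta}$.

For $T=\infty$, $m$ is Lebesgue measure and $W=0$. Otherwise we scale to $\omega_*=1$ and use the known extremal approximations of $|t|$ [17]. For $c=0$ or $c=\frac12$, set

$$
M_c(t)=\frac{\sin^2\pi(t-c)}{\pi^2}\left[2+t\sum_{l\in\mathbb Z+c}\frac{\operatorname{sgn}l}{(t-l)^2}\right],\qquad D_c=\frac{M_c-|t|}{2}.
$$

The function $M_c$ is even and has band $2\pi$. The identity $\sum_l(t-l)^{-2}=\pi^2/\sin^2\pi(t-c)$ gives, for $t>0$,

$$
D_c(t)=\frac{\sin^2\pi(t-c)}{\pi^2}\left[1-t\,{\sum_{l\ge0}}'\frac1{(t+l)^2}\right].
$$

The prime means that a term with $l=0$ has weight one half.

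This sum approximates $\int_0^\infty(t+l)^{-2}dl=1/t$ with error $O(t^{-3})$. It is the midpoint rule for $c=\frac12$ and the trapezoidal rule for $c=0$. Convexity therefore implies $D_{1/2}\ge0\ge D_0$. In addition, $D_c=O(t^{-2})$, and $D_c$ vanishes on $\mathbb Z+c$.

The function $\kappa+D_c=(M_c-\rho*|t|)/2$ has band $2\pi$ and is $O(t^{-2})$. Its integral is thus the same for all admissible measures. The comb $\Lambda_c=\sum_j\delta_{j+c}$ is admissible by Poisson summation, so

$$
W(0)=\int\kappa\,d\Lambda_c-\int D_c\,dm.
$$

By Eq. (22), the first integral is $1/24$ for $c=\frac12$ and $-1/12$ for $c=0$. The signs of $D_c$ give Eq. (18) at $t=0$. Translates of admissible measures are admissible, so it holds for all $t$.

## Appendix C: Planar systems

The local spectral measure $\varrho(d\epsilon;z)$ of $H_z$ obeys the familiar third-order equation for a product of two solutions of the Schrödinger equation,

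$$
h^2\varrho'''+8(\epsilon-V)\varrho'-4V'\varrho=0.
$$

Integration over the transverse momenta gives

$$
n=\frac h\pi\int(\mu-\epsilon)_+\,d\varrho,\qquad P=\frac h{2\pi}\int(\mu-\epsilon)_+^2\,d\varrho.
$$

Combining these relations yields $h^2n'''+4k^2n'=16P'+4V'n$, a form of the differential virial theorem [18]. One more derivative gives

$$
h^2n''''+4k^2n''=16P''+12V'n'+4V''n.
$$

By Eq. (20), the right side equals its TF value $4k^2n_0''$ up to $o(1)$. We multiply by $h^2/(16k^4n)$. Since $k_n-k$, $q$, and $u$ are all $o(h)$, the result is $u+q=q_0+o(h^2)$.

## Appendix D: The Hermite gas in a transverse field

We derive Eq. (33) from Eq. (32). Let $Y_h(t)=h^{-2}Q(h\partial)n$, evaluated at $x=0$ and $\mu=\frac12+ht$. For $|ht|$ below a small constant, (P1) and (P2) give

$$
\frac1{k_n^{|\alpha|}n}=3\pi^2+O\big(h(1+|t|)\big),\qquad (h\partial)^\alpha n=O(h)\quad(|\alpha|\ge2).
$$

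For fixed $t$, Eq. (20) improves the second estimate to $o(h)$. Equation (32) then shows that $Y_h(t)$ tends to a constant independent of $t$.

Equation (32) holds along every sequence $\mu(h)\to\frac12$. Its left side is therefore bounded when $h$ and $|\mu-\frac12|$ are small, which gives $|Y_h(t)|\le C(1+|t|)$ in that range. Outside that range we use the polynomial bound in (P1). Dominated convergence yields $\int G'Y_h\,dt\to0$ for every Schwartz function $G$. After an integration by parts, this reads

$$
I_h:=h\,Q(h\partial_x)\left[G\!\left(\frac{H-\frac12}{h}\right)(x,x)\right]_{x=0}\longrightarrow0. \tag{D1}
$$

Choose $G(y)=\int\gamma(t)e^{-ity}dt$, with $\gamma$ smooth, supported close to $2\pi$, and $\gamma(2\pi)=1$. Write $X=e\cdot x$ and $Z=e'\cdot x$. Near $t=2\pi$, the product of the free, linear-potential, and oscillator propagators is exactly

$$
e^{-itH/h}(x,x)=-\frac{\exp\left[-\frac ih\left(\mathcal FtX+\frac{\mathcal F^2t^3}{24}+Z^2\tan\frac t2\right)\right]}{2\pi iht\,[2\pi ih\sin(t-i0)]^{1/2}}.
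$$

The singularity at $t=2\pi$ is integrable. Each $h\partial_X$ produces a factor $-i\mathcal Ft$, and derivatives in the free direction vanish. At $Z=0$, a term containing $h\partial_Z$ either vanishes or carries a factor $O(h)$. Such terms contribute $O(h^{1/2})$ to $I_h$. Thus

$$
I_h=-\frac1{2\pi i}\int\frac{\gamma(t)\,Q(-i\mathcal Fte)\,e^{i\theta(t)/h}}{t\,[2\pi ih\sin(t-i0)]^{1/2}}\,dt+O(h^{1/2}),\qquad \theta(t)=\frac t2-\frac{\mathcal F^2t^3}{24}.
$$

We have $\epsilon:=\theta'(2\pi)=(1-\pi^2\mathcal F^2)/2>0$, so there is no stationary point on the support of $\gamma$. By Erdélyi's lemma [19], the leading term comes from the singularity. It is obtained by freezing the smooth amplitude and linearizing the phase there. Using

$$
\int[2\pi ih(t-i0)]^{-1/2}e^{i\epsilon t/h}\,dt=\sqrt{2/\epsilon},
$$

we find

$$
|I_h|\longrightarrow\frac{\sqrt{2/\epsilon}}{4\pi^2}\,\big|Q(-2\pi i\mathcal Fe)\big|.
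$$

Together with Eq. (D1), this proves Eq. (33).
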